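\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
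\numberwithin{equation}{section}

\begin{document}

\title{Descent of isomorphism classes along proper morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $0$, the isomorphism classes of objects of any algebraic stack locally of finite type with affine diagonal satisfy the sheaf condition for every surjective morphism of smooth proper varieties which is surjective on fundamental groups. Thus descent along such a morphism requires no cocycle condition. We also prove versions for singular varieties, and for vector bundles in positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Descent theory recovers a bundle or a family of varieties over $X$ from its pullback to a cover $X'$, together with an isomorphism over $X'\times_X X'$ satisfying the cocycle condition. Isomorphism classes alone do not in general suffice, which is why moduli problems are formulated with stacks. Biswas and O'Sullivan \cite[\S3]{BO} found nevertheless that in characteristic $0$, a principal bundle with reductive structure group over a normal proper variety is determined up to isomorphism by its pullback along any proper surjective morphism which is surjective on fundamental groups. In this paper we show that this is part of a general fact about moduli problems: along such morphisms, \emph{isomorphism classes themselves satisfy descent}. This includes an existence statement as well as uniqueness, and it requires neither reductivity nor a structure group.

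We now describe the results. Let $k$ be an algebraically closed field of characteristic $0$, and let $\sM$ be an algebraic stack, locally of finite type over $k$, with affine diagonal. The objects of $\sM$ over a scheme may for example be principal bundles under an arbitrary affine algebraic group, torsors under a parahoric group scheme, flat families of coherent sheaves on a projective variety, or flat families of polarised projective schemes. In the last two examples the automorphism groups may jump, and their group scheme need not be flat. Write $\pi_0\sM(S)$ for the set of isomorphism classes in $\sM(S)$. A morphism $f:X'\to X$ gives a diagram of sets
\begin{equation}\label{e:eq}
\pi_0\sM(X)\longrightarrow \pi_0\sM(X')\rightrightarrows \pi_0\sM(X'\times_X X').
\end{equation}

Suppose that $X$ and $X'$ are connected and proper, that $X$ is normal, and that $f$ is surjective and induces a surjection on \'etale fundamental groups. Then the first arrow of \eqref{e:eq} is injective, and pullback does not change the reductive quotient of the automorphism group of any object (Theorem~\ref{t:inj} below). If further $f$ is finite, or if $X$ is smooth and $X'$ is normal, then \eqref{e:eq} is an equaliser diagram (Theorem~\ref{t:desc} below). In other words, an object over $X'$ comes from $X$ as soon as its two pullbacks to $X'\times_X X'$ are abstractly isomorphic. When $f$ is finite and flat, all of this holds with no condition on the singularities of $X$. Properness of $X$ and $X'$ can be weakened to properness of $f$ together with a condition on regular functions, which for normal varieties says that they are constant.

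The hypothesis on fundamental groups is necessary. Thus a surjective morphism of smooth proper varieties makes \eqref{e:eq} an equaliser for every $\sM$ if and only if it is surjective on fundamental groups (Corollary~\ref{c:iff} below). In particular \eqref{e:eq} is an equaliser for every surjective morphism of smooth proper varieties with simply connected target. Over an arbitrary normal base, objects which become isomorphic after a proper surjective base change are already isomorphic \'etale locally (Corollary~\ref{c:local} below). Examples show that injectivity fails without the hypothesis on the diagonal, and that existence can fail when $f$ is a resolution of a normal singularity.

In characteristic $p$, the results are false as they stand, and we treat only vector bundles. For a separable finite flat cover of a normal proper variety which is surjective on fundamental groups, their isomorphism classes satisfy descent if and only if $\sO_X\to f_*\sO_{X'}$ splits. The same holds for the Frobenius morphism of a smooth projective separably rationally connected variety (Theorem~\ref{t:p} below). There is no restriction on $p$, on the rank or on wild ramification, and the splitting is automatic over flag varieties and smooth projective toric varieties. We do not consider the complex analytic case.

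The closest earlier work is \cite{BO}, which gives the injectivity in \eqref{e:eq} for $\sM=BG$ with $G$ reductive. It allows schemes not of finite type, with henselian rings of global functions. Its proof rests on the uniqueness of minimal reductive reductions \cite{Bog,OS}, which has no meaning for a general stack. Vector bundles which become trivial under a proper surjective morphism were studied in positive characteristic by Biswas and dos Santos \cite{BdS}. For separable covers of curves which are surjective on fundamental groups, Biswas and Parameswaran \cite{BP} showed that pullback preserves stability, using the connectedness of $X'\times_X X'$. We know of no earlier form of the existence statement for objects with non-central automorphisms, even for vector bundles on curves.

The proof in characteristic $0$ starts from the fact that an automorphism of an object of $\sM$ which is unipotent at one point is unipotent everywhere (Lemma~\ref{l:spread}). We pass to a cover of $X$ with a finite group of symmetries. There the hypothesis on fundamental groups implies that the cocycle condition holds automatically modulo a unipotent group, and the remaining error is removed by averaging. Morphisms which are not finite are treated by blowing up $X$, and the uniqueness statement for projective spaces is then used to blow down again. In characteristic $p$ averaging is replaced by interpolation over the space of splittings of $\sO_X\to f_*\sO_{X'}$.

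\section{Preliminaries}

\emph{The field $k$ is algebraically closed. Schemes over $k$ are separated and of finite type, except for the spectra of local rings which occur in proofs. In this section $k$ has characteristic $0$, except in Lemma~\ref{l:conn}.}

A morphism $f:X'\to X$ will be called \emph{$\pi_1$-surjective} if $X$ and $X'$ are non-empty and connected, and the pullback along $f$ of every connected finite \'etale cover of $X$ is connected.

Let a finite group $\Gamma$ act on a scheme $T$. We call a finite invariant morphism $q:T\to X$ a \emph{quotient by $\Gamma$} if $\sO_X=(q_*\sO_T)^\Gamma$. Its fibres are then the orbits of $\Gamma$, and every irreducible component of $T$ maps onto one of $X$. In characteristic $0$, any base change of a quotient by $\Gamma$ is a quotient by $\Gamma$. By a \emph{Galois multisection} of $f:X'\to X$ we mean a quotient $q:T\to X$ by a finite group, with $T$ connected, together with a morphism $g:T\to X'$ over $X$.

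\begin{lem}\label{l:multi}
Let $X$ be connected. Then $f:X'\to X$ has a Galois multisection if either $f$ is finite, flat and surjective, or $X$ is normal and some closed subscheme of $X'$ is finite and surjective over $X$.
\end{lem}

\begin{proof}
In the second case we may take the closed subscheme to be integral, and take for $T$ the normalisation of $X$ in a Galois closure of its function field.

In the first case we use the $S_n$-closure of \cite{BhS}. Let $\sA=f_*\sO_{X'}$ have rank $n$. For a local section $a$ of $\sA$, let $a^{(i)}$ be its image under the $i$th embedding into $\sA^{\otimes n}$. Let $\sI$ be the ideal generated by the $\sum_i a^{(i)}-\tr(a)$. Symmetric tensors are spanned by the $a^{\otimes n}$, and by Newton's formulae these are polynomials in the $\sum_i (a^j)^{(i)}$. Thus
\[
\sO_X\longrightarrow(\sA^{\otimes n}/\sI)^{S_n}
\]
is surjective. It is injective because $\sI$ annihilates the line subbundle of alternating tensors. Take for $T$ a connected component of $\Spec(\sA^{\otimes n}/\sI)$, for $\Gamma$ its stabiliser, and for $g$ the first projection.
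\end{proof}

\begin{lem}\label{l:conn}
Let $k$ have any characteristic. If $f:X'\to X$ is $\pi_1$-surjective and $T$ is a Galois multisection of $f$, then $T\times_X X'$ is connected.
\end{lem}

\begin{proof}
Let $N$ be the normal subgroup of $\Gamma$ generated by the stabilisers of the closed points of $T$. Then $\Gamma/N$ acts freely on $T/N$, so that $T/N$ is a connected finite \'etale cover of $X$. Hence $(T/N)\times_X X'$ is connected.

Let $\Gamma$ act on $T\times_X X'$ through $T$, and let $C$ be the connected component containing the graph of $g$. The stabiliser of $t$ fixes the point $(t,g(t))$ of $C$, so that $C$ is stable under $N$. The projection onto $(T/N)\times_X X'$ is finite, and its closed fibres are the orbits of $N$. Thus $C$ and its complement have disjoint closed images, and the complement is empty.
\end{proof}

We use the following form of the Schur--Zassenhaus theorem.

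\begin{lem}\label{l:SZ}
Let $1\to U\to E\to\Gamma\to 1$ be an extension of groups with $\Gamma$ finite. Suppose that $U$ has a finite filtration by normal subgroups of $E$ whose successive quotients are $\Q$-vector spaces. Then the extension splits, and any two splittings are conjugate under $U$.
\end{lem}

\begin{proof}
Argue by induction on the length of the filtration, using the vanishing of $H^2(\Gamma,W)$ and $H^1(\Gamma,W)$ for every $\Q[\Gamma]$-module $W$.
\end{proof}

From now until the end of Section~\ref{s:zero}, $\sM$ is an algebraic stack, locally of finite type over $k$, with affine diagonal. For $\xi,\eta\in\sM(S)$, the scheme $\underline{\Iso}(\xi,\eta)$ is thus affine and of finite type over $S$. It follows that $h^*:\sM(S)\to\sM(S')$ is fully faithful for any $h:S'\to S$ with $h_*\sO_{S'}=\sO_S$. Also every morphism from an affine scheme to $\sM$ is affine. An object will be called \emph{constant} if it is isomorphic to the pullback of an object over $k$.

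Let $\Gamma$ act on $T$, and let $\zeta\in\sM(T)$. Denote by $E(\zeta)$ the group of pairs consisting of an element $\gamma$ of $\Gamma$ and an arrow $\zeta\to\zeta$ in the fibred category $\sM$ above $\gamma:T\to T$. The kernel of $E(\zeta)\to\Gamma$ is $\Aut(\zeta)$. A \emph{linearisation} of $\zeta$ is a homomorphism $\Gamma\to E(\zeta)$ which is a section of this projection.

The next two lemmas are familiar for vector bundles \cite[Theorem~10.3]{Alp}, \cite{Ish}. We include proofs in the generality needed.

\begin{lem}\label{l:quot}
Let $q:T\to X$ be a quotient by $\Gamma$. Then $q^*$ is an equivalence from $\sM(X)$ to the category of those linearised objects $\zeta$ over $T$ for which the stabiliser of each closed point $t$ acts trivially on $\zeta_t$.
\end{lem}

\begin{proof}
An invariant morphism from $T$ to a scheme affine over $X$ factors uniquely through $X$. This gives full faithfulness, also after any base change. Essential surjectivity may therefore be checked on an \'etale neighbourhood of each closed point $x$ of $X$, and hence over the henselisation of $X$ at $x$. There $T$ is a disjoint union of local schemes. Replacing $T$ by one of them and $\Gamma$ by its stabiliser, we may suppose that $T$ is henselian local, with closed point $t$.

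Choose a smooth morphism $M\to\sM$ with $M$ affine whose image contains $\zeta_t$. Then $P=T\times_{\sM}M$ is smooth and affine over $T$. The linearisation defines an action of $\Gamma$ on $P$ for which $P\to M$ is invariant, and by hypothesis this action is trivial on the fibre $P_t$. Let $y$ be a closed point of $P_t$. Lift a regular system of parameters of $P_t$ at $y$ to functions on $P$, and average them over $\Gamma$. The zero scheme of the resulting functions is stable under $\Gamma$ and \'etale over $T$ at $y$. It has a unique section over $T$ through $y$, which is thus equivariant.

This section consists of an invariant morphism $T\to M$ and an equivariant isomorphism of $\zeta$ with the object that it defines. Since $M$ is affine, the morphism factors through $X$.
\end{proof}

\begin{lem}\label{l:blow}
Let $b:X_1\to X$ be the blow-up of a smooth variety along a smooth centre. An object $\xi_1$ of $\sM(X_1)$ which is constant on every closed fibre of $b$ is isomorphic to $b^*\xi$ for some $\xi\in\sM(X)$.
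\end{lem}

\begin{proof}
Since $b^*$ is fully faithful, also after \'etale base change, it is enough to find $\xi$ on an \'etale neighbourhood of each closed point $x$ of the centre. The fibre $F$ above $x$ is a projective space, with ideal $\sI=\fm_x\sO_{X_1}$, and
\[
\sI^j/\sI^{j+1}=\Sym^j(\sO_F^{\,a}\oplus\sO_F(1))
\]
for some $a$. Hence $H^1(F,\sI^j/\sI^{j+1})=0$.

Choose a smooth morphism $M\to\sM$ with $M$ affine whose image contains the constant value of $\xi_1$ on $F$. Then $P=X_1\times_{\sM}M$ is smooth and affine over $X_1$, and its restriction to $F$ is a product $F\times P_0$. A closed point $y$ of $P_0$ defines a section over $F$. The obstructions to extending it to the successive infinitesimal neighbourhoods of $F$ lie in the groups $H^1(F,\sI^j/\sI^{j+1})\otimes_k T_yP_0$, and so vanish. By Grothendieck's existence theorem for morphisms \cite[5.4.1]{EGA}, $P$ has a section over $X_1\times_X\Spec(\widehat\sO_{X,x})$. By Artin approximation \cite[Theorem~1.12]{Art}, it has one over $X_1\times_X W$ for some \'etale neighbourhood $W$ of $x$. The resulting morphism $X_1\times_X W\to M$ factors through $W$, because $M$ is affine.
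\end{proof}

\section{Algebraic stacks in characteristic 0}\label{s:zero}

\emph{In this section $k$ has characteristic $0$.}

Let $S$ be a noetherian scheme over $\Q$, and let $\sG$ be an affine group scheme of finite type over $S$. We do not assume that $\sG$ is flat. Call $u\in\sG(S)$ \emph{unipotent} if there is a homomorphism $\bG_{a,S}\to\sG$ sending $1$ to $u$. Over a field this is the usual notion. The homomorphism is unique, because a polynomial over a $\Q$-algebra is determined by its values at the integers. We write $u^s$ for the image of $s\in\Q$.

\begin{lem}\label{l:unip}
A section $u$ of $\sG$ which is unipotent at every generic point of $S$ is unipotent.
\end{lem}

\begin{proof}
By uniqueness we may suppose that $S=\Spec(R)$ and $\sG=\Spec(H)$. To $h\in H$ we associate the sequence $n\mapsto h(u^n)$ in $R$. Let $\Delta$ be the difference operator on sequences. Say that an ideal $J$ of $R$ is admissible if for every $h$, some power of $\Delta$ sends this sequence to one with values in $J$. By hypothesis each minimal prime is admissible, and hence so is the nilradical.

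If $h$ has coproduct $\sum_i h_i\otimes h'_i$, then
\[
h(u^{m+n})=\sum_i h_i(u^m)h'_i(u^n).
\]
Applying a large power of $\Delta$ in each of $m$ and $n$ shows that $J^2$ is admissible when $J$ is. Thus $0$ is admissible, so that $h(u^n)=P_h(n)$ for a unique $P_h\in R[t]$. Evaluation at integers shows that $h\mapsto P_h$ is a homomorphism of Hopf algebras.
\end{proof}

In particular a section is unipotent if and only if it is so at every point, and unipotence can be checked after a surjective base change.

We call a $k$-scheme $S$ \emph{quasi-complete} if it is non-empty and connected, and every regular function on the normalisation of each of its irreducible components is constant. Non-empty connected proper schemes are quasi-complete, as are normal varieties with $H^0(S,\sO_S)=k$. If $T\to S$ is a quotient by a finite group with $T$ connected and $S$ quasi-complete, then $T$ is quasi-complete. Indeed the minimal polynomial of a function on the normalisation of a component of $T$ has coefficients which are regular on the normalisation of its image.

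\begin{lem}\label{l:spread}
Let $S$ be quasi-complete. A section $u$ of $\sG$ which is unipotent at one closed point of $S$ is unipotent.
\end{lem}

\begin{proof}
Suppose first that $S$ is a normal variety, with function field $K$, and that $u$ is unipotent at the closed point $s$. We may assume that $\dim S>0$. Choose a faithful representation $\rho:\sG_K\to\mathrm{GL}_{N,K}$. Let $R$ be a discrete valuation ring with fraction field $K$ which dominates a local ring of $S$. Every function on $\sG_K$ comes from a function on $\sG_R$ after multiplication by a non-zero element of $R$. The entries of the $\rho(u)^n$ therefore have a common denominator, and the eigenvalues of $\rho(u)$ are integral over $R$. Taking for $R$ the local rings at the points of codimension one shows that the characteristic polynomial of $\rho(u)$ has coefficients in $H^0(S,\sO_S)=k$.

Let $\lambda\in k$ be one of its roots, and now choose $R$, with maximal ideal $\fm$, to dominate $\sO_{S,s}$. A matrix coefficient of an eigenvector gives a function $h$ on $\sG_R$ with
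\[
h(u^n)=a\lambda^n
\]
for some non-zero $a\in R$ and all $n$. Choose $j$ with $a\notin\fm^j$. By Lemma~\ref{l:unip}, $u$ is unipotent over $R/\fm^j$. Thus some power $\Delta^i$ annihilates this sequence modulo $\fm^j$, so that $a(\lambda-1)^i\in\fm^j$. Since $\lambda\in k$, this forces $\lambda=1$. Hence $u$ is unipotent at the generic point, and so everywhere.

In general, applying this to normalisations shows that $u$ is unipotent at every point of an irreducible component if it is so at one closed point of that component. The result follows from the connectedness of $S$ and Lemma~\ref{l:unip}.
\end{proof}

\begin{lem}\label{l:rad}
The group $\sG(S)$ has a largest normal subgroup $U$ consisting of unipotent elements. The product of a unipotent section with an element of $U$ is unipotent. Further $U$ has a finite filtration by normal subgroups, stable under all automorphisms of the pair $(S,\sG)$, whose successive quotients are $\Q$-vector spaces.
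\end{lem}

\begin{proof}
For each generic point $y$ of $S$, let $H_y$ be the Zariski closure of the image of $\sG(S)$ in the fibre $\sG_y$, and let $R_y$ be the unipotent radical of $H_y$. Let $U$ consist of those $u$ with $u(y)\in R_y$ for all $y$. By Lemma~\ref{l:unip}, the elements of $U$ and their products with unipotent sections are unipotent. If a normal subgroup of $\sG(S)$ consists of unipotent elements, then the closure of its image in $H_y$ is normal and unipotent. It is connected because the characteristic is $0$, and hence lies in $R_y$. This proves the first two statements.

Filter $U$ by requiring that each $u(y)$ lie in the $i$th term of the lower central series of $R_y$. For large $i$ we obtain the group of sections trivial on $S_{\mathrm{red}}$. Filter this group by requiring that $u$ be trivial modulo $\sN^j$, where $\sN$ is the nilradical of $\sO_S$. The resulting filtration is finite and canonical. Its successive quotients are abelian, since the sections trivial modulo an ideal of square zero form a group of derivations. By the uniqueness of $\bG_a\to\sG$, each term is stable under $u\mapsto u^s$ for $s\in\Q$. The quotients are thus divisible, and they are torsion free because $(u^n)^{1/n}=u$.
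\end{proof}

For $\xi\in\sM(S)$, write $U(\xi)\subset\Aut(\xi)$ for the group given by Lemma~\ref{l:rad} with $\sG=\underline{\Iso}(\xi,\xi)$. When $S$ is proper, $\Aut(\xi)$ is the group of $k$-points of an affine algebraic group, and $U(\xi)$ is that of its unipotent radical.

\begin{prop}\label{p:main}
Let $f:X'\to X$ be a $\pi_1$-surjective morphism which has a Galois multisection, with $X'$ quasi-complete.
\begin{enumerate}
\item Let $\xi,\eta\in\sM(X)$. Then every isomorphism $\varphi:f^*\xi\to f^*\eta$ has the form $f^*\varphi_1\circ w$, with $\varphi_1:\xi\to\eta$ an isomorphism and $w\in U(f^*\xi)$.
\item If the two pullbacks of $\xi'\in\sM(X')$ to $X'\times_X X'$ are isomorphic, then $\xi'$ is isomorphic to $f^*\xi$ for some $\xi\in\sM(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q:T\to X$ and $g:T\to X'$ be a Galois multisection, with group $\Gamma$. Put $T'=T\times_X X'$, with projections
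\[
p:T'\longrightarrow T,\qquad q':T'\longrightarrow X'.
\]
Then $q'$ is a quotient by $\Gamma$, and $p$ is equivariant. Also $p$ has the section $s=(1,g)$, which in general is not equivariant. By Lemma~\ref{l:conn}, $T'$ is connected, and hence quasi-complete.

Let $\zeta\in\sM(T)$ and $\zeta'=p^*\zeta$. We first show that $p^*$ induces an isomorphism
\begin{equation}\label{e:E}
E(\zeta)/U(\zeta)\xrightarrow{\ \sim\ }E(\zeta')/U(\zeta')
\end{equation}
of groups over $\Gamma$. The homomorphism $s^*:\Aut(\zeta')\to\Aut(\zeta)$ is left inverse to $p^*$. It is therefore surjective, and sends $U(\zeta')$ into $U(\zeta)$. On the other hand the normal subgroup $(s^*)^{-1}U(\zeta)$ consists of elements which are unipotent along $s(T)$, and hence unipotent by Lemma~\ref{l:spread}. Thus
\begin{equation}\label{e:U}
U(\zeta')=(s^*)^{-1}U(\zeta),
\end{equation}
and $s^*$ and $p^*$ induce inverse isomorphisms between $\Aut(\zeta')/U(\zeta')$ and $\Aut(\zeta)/U(\zeta)$. It remains to see that $E(\zeta)$ and $E(\zeta')$ have the same image in $\Gamma$. If $\gamma^*\zeta'=p^*\gamma^*\zeta$ is isomorphic to $\zeta'$, then applying $s^*$ shows that $\gamma^*\zeta$ is isomorphic to $\zeta$. This proves \eqref{e:E}.

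(1) Take $\zeta=q^*\xi$, with its canonical linearisation $a$. Transporting the canonical linearisation of $q^*\eta$ along $g^*\varphi$ gives a second linearisation $b$ of $\zeta$. The automorphism
\[
u=(p^*g^*\varphi)^{-1}\circ q'^*\varphi
\]
of $\zeta'$ conjugates $p^*a$ to $p^*b$. Since $s^*u=1$, it lies in $U(\zeta')$ by \eqref{e:U}. By \eqref{e:E}, $a$ and $b$ thus coincide modulo $U(\zeta)$, so that they are splittings of the same extension of $\Gamma$ by $U(\zeta)$. By Lemmas~\ref{l:SZ} and \ref{l:rad}, $b=vav^{-1}$ for some $v\in U(\zeta)$.

Then $g^*\varphi\circ v$ is equivariant, and by Lemma~\ref{l:quot} it is $q^*\varphi_1$ for an isomorphism $\varphi_1:\xi\to\eta$. If $w=(f^*\varphi_1)^{-1}\circ\varphi$, then $q'^*w=p^*v^{-1}\circ u$ lies in $U(\zeta')$. The inverse image of $U(\zeta')$ in $\Aut(f^*\xi)$ is normal and consists of unipotent elements, so that $w\in U(f^*\xi)$.

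(2) Take $\zeta=g^*\xi'$. Pulling back the given isomorphism along
\[
(gp,q'):T'\longrightarrow X'\times_X X'
\]
gives an isomorphism of $\zeta'$ with $q'^*\xi'$, and hence a linearisation $a'$ of $\zeta'$. By \eqref{e:E}, $a'$ defines a section $\Gamma\to E(\zeta)/U(\zeta)$. By Lemmas~\ref{l:SZ} and \ref{l:rad}, this section lifts to a linearisation $a$ of $\zeta$, and $p^*a$ is conjugate to $a'$ under $U(\zeta')$. Thus there is an isomorphism of linearised objects
\begin{equation}\label{e:lin}
p^*(\zeta,a)\simeq q'^*\xi'.
\end{equation}
If $\gamma$ fixes the closed point $t$ of $T$, then it fixes $s(t)$, and it acts trivially on the fibre of $q'^*\xi'$ there. By \eqref{e:lin} it acts trivially on $\zeta_t$. Lemma~\ref{l:quot} for $q$ now gives $\xi\in\sM(X)$ with $(\zeta,a)\simeq q^*\xi$, and the same lemma for $q'$ together with \eqref{e:lin} gives $f^*\xi\simeq\xi'$.
\end{proof}

\begin{thm}\label{t:inj}
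Let $f:X'\to X$ be a proper, surjective and $\pi_1$-surjective morphism, with $X'$ quasi-complete. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is finite and flat;
\item[(b)] $X$ is normal.
\end{enumerate}
Then $f^*:\pi_0\sM(X)\to\pi_0\sM(X')$ is injective, and for every $\xi\in\sM(X)$ pullback induces an isomorphism
\begin{equation}\label{e:aut}
\Aut(\xi)/U(\xi)\xrightarrow{\ \sim\ }\Aut(f^*\xi)/U(f^*\xi).
\end{equation}
\end{thm}

\begin{proof}
Let $X'\to X_1\to X$ be the Stein factorisation. Each irreducible component of $X_1$ is dominated by one of $X'$, so that $X_1$ is quasi-complete, and $X_1\to X$ is $\pi_1$-surjective. Pullback from $X_1$ to $X'$ is fully faithful, and preserves and reflects unipotence. We may thus suppose that $f$ is finite. By Lemma~\ref{l:multi}, Proposition~\ref{p:main}(1) then applies. It gives the injectivity, and shows that
\[
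\Aut(f^*\xi)=f^*\Aut(\xi)\cdot U(f^*\xi).
\]
Hence $f^*U(\xi)\cdot U(f^*\xi)$ is normal in $\Aut(f^*\xi)$. Its elements are unipotent by Lemma~\ref{l:rad}, so that $f^*U(\xi)\subset U(f^*\xi)$. Conversely the inverse image of $U(f^*\xi)$ in $\Aut(\xi)$ is normal and consists of unipotent elements. This proves \eqref{e:aut}.
\end{proof}

\begin{thm}\label{t:desc}
Let $f:X'\to X$ be a proper, surjective and $\pi_1$-surjective morphism, with $X'$ quasi-complete. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is finite and flat;
\item[(b)] $X$ is normal, and some closed subscheme of $X'$ is finite and surjective over $X$;
\item[(c)] $X$ is smooth and $X'$ is normal.
\end{enumerate}
Then
\[
\pi_0\sM(X)\longrightarrow \pi_0\sM(X')\rightrightarrows \pi_0\sM(X'\times_X X')
\]
is an equaliser diagram.
\end{thm}

\begin{proof}
The injectivity is given by Theorem~\ref{t:inj}. Let $\xi'$ be an object over $X'$ whose two pullbacks are isomorphic. In cases (a) and (b), $\xi'$ comes from $X$ by Lemma~\ref{l:multi} and Proposition~\ref{p:main}(2).

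Suppose that (c) holds. Let $Y$ be the closure in $X'$ of a closed point of the generic fibre of $f$. By \cite[I, 5.2.2]{RG}, the strict transform of $Y$ is flat, and hence finite, over the blow-up of $X$ along some non-zero ideal. By \cite{Hir}, this ideal becomes invertible after a sequence
\[
X_m\longrightarrow X_{m-1}\longrightarrow\cdots\longrightarrow X_0=X
\]
of blow-ups along smooth centres. Let $Z$ be the reduced closure in $X'\times_X X_m$ of the generic fibre of $f$. Then $Z$ contains a closed subscheme which is finite and surjective over $X_m$. Since $Z\to X'$ is proper and birational and $X'$ is normal, $Z$ is quasi-complete and the direct image of $\sO_Z$ is $\sO_{X'}$. In particular $Z\to X'$ is $\pi_1$-surjective. So also is $Z\to X_m$, because blowing up a smooth centre does not change the fundamental group. By case (b), there is an object $\xi_m$ over $X_m$ whose pullback to $Z$ is isomorphic to that of $\xi'$.

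We show by descending induction that there is such an object $\xi_i$ over each $X_i$. Given $\xi_i$, let $F$ be a closed fibre of $X_i\to X_{i-1}$, and let $x$ be its image in $X$. Choose an integral closed subscheme $F'$ of $Z$ which maps onto $F$. Then $F'$ is proper over $k$, and $F'\to X'$ factors through the fibre $X'_x$. Restricting the isomorphism between the two pullbacks of $\xi'$ to $X'_x\times\{x'\}$, for a closed point $x'$ above $x$, shows that $\xi'$ is constant on $X'_x$. Thus $\xi_i|_F$ becomes isomorphic on $F'$ to a constant object.

Now $F$ is a projective space, and so is normal and simply connected. Theorem~\ref{t:inj} applied to $F'\to F$ shows that $\xi_i|_F$ is itself constant. By Lemma~\ref{l:blow}, $\xi_i$ is the pullback of an object $\xi_{i-1}$ over $X_{i-1}$.

Finally $f^*\xi_0$ and $\xi'$ become isomorphic over $Z$, and pullback from $X'$ to $Z$ is fully faithful.
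\end{proof}

\begin{cor}\label{c:iff}
Let $f:X'\to X$ be a surjective morphism of connected smooth proper varieties. Then the following are equivalent:
\begin{enumerate}
\item $f$ is $\pi_1$-surjective;
\item the first arrow of \eqref{e:eq} is injective for every $\sM$;
\item \eqref{e:eq} is an equaliser diagram for every $\sM$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{t:desc} it is enough to show that (2) implies (1). If (1) fails, then $\pi_1(X)$ has a finite quotient $Q$ in which the image $H$ of $\pi_1(X')$ is a proper subgroup. The matrix of the numbers of fixed points of the subgroups of $Q$ on the transitive $Q$-sets (Burnside's table of marks) is triangular and invertible over $\Q$. There are thus two finite $Q$-sets on which every proper subgroup has the same number of fixed points, while $Q$ does not. They have the same cardinality $n$, and are isomorphic as $H$-sets but not as $Q$-sets. Hence (2) fails for $\sM=BS_n$.
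\end{proof}

Let $f$ be proper and surjective, with $X$ normal and $X'$ quasi-complete. The image of $\pi_1(X')$ in $\pi_1(X)$ has finite index \cite[\S3]{BO}, so that $f$ factors through a finite \'etale cover $X_1$ of $X$ with $X'\to X_1$ surjective and $\pi_1$-surjective. By Theorem~\ref{t:inj}, two objects over $X$ become isomorphic over $X'$ if and only if they do so over $X_1$. The cover $X_1$ is independent of the objects and of $\sM$. With no condition on functions we have the following local statement.

\begin{cor}\label{c:local}
Let $X$ be a normal $k$-scheme and $f:X'\to X$ a proper surjective morphism. If $\xi,\eta\in\sM(X)$ become isomorphic over $X'$, then they are isomorphic locally for the \'etale topology of $X$.
\end{cor}

\begin{proof}
We may suppose that $X$ is affine and connected. By Stein factorisation and Lemma~\ref{l:multi}, $\xi$ and $\eta$ become isomorphic over some $T$ of which $X$ is the quotient by a finite group. Let $x$ be a closed point, let $X_j=\Spec(\sO_{X,x}/\fm_x^j)$, and let $T_j$ be a connected component of $T\times_X X_j$. Then $T_j$ is quasi-complete, and $T_j\to X_j$ is $\pi_1$-surjective and is its own Galois multisection. By Proposition~\ref{p:main}(1), $\underline{\Iso}(\xi,\eta)$ has a section over every $X_j$.

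By Artin's strong approximation theorem \cite[Theorem~6.1]{Art}, a finite system of polynomial equations over $k[x_1,\dots,x_n]$ which is soluble modulo every power of $(x_1,\dots,x_n)$ is soluble in the henselisation. Embedding $X$ in affine space, and adding unknowns to express membership in its ideal, gives a section over an \'etale neighbourhood of $x$.
\end{proof}

We state two cases explicitly. A \emph{polarised family} over $S$ is a flat proper morphism $\pi:Y\to S$ with a relatively ample line bundle $\sL$, and isomorphisms are required to lift to the line bundles. Polarised families form an algebraic stack, locally of finite type \cite{Stacks}. Its diagonal is affine: for $m$ large, the scheme of isomorphisms between two families is closed in the product of the schemes of isomorphisms between their bundles $\pi_*\sL^m$ and between their bundles $\pi_*\sL^{m+1}$.

\begin{cor}\label{c:ex}
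Let $f:X'\to X$ satisfy the hypotheses of Theorem~\ref{t:desc}.
\begin{enumerate}
\item A polarised family over $X'$ whose two pullbacks to $X'\times_X X'$ are isomorphic is the pullback of a polarised family over $X$, which is unique up to isomorphism. The same holds for principal bundles under any affine algebraic group.
\item Let $H$ be any closed subgroup of an affine algebraic group $G$, and let $P$ be a principal $G$-bundle over $X$. Then $f^*$ is a bijection from the isomorphism classes of principal $H$-subbundles of $P$ to the isomorphism classes of those principal $H$-subbundles of $f^*P$ whose two pullbacks to $X'\times_X X'$ are isomorphic as $H$-bundles.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is a case of Theorem~\ref{t:desc}, and it gives the injectivity in (2). It also shows that a subbundle as in (2) is isomorphic to $f^*P_1$ for a principal $H$-bundle $P_1$. The $G$-bundles $P_1\times^H G$ and $P$ become isomorphic over $X'$, and hence are isomorphic.
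\end{proof}

\begin{remark}
Theorem~\ref{t:inj} also gives the preservation of minimal principal bundles proved in \cite{BO}. Let $X$ be normal. By \eqref{e:aut}, every automorphism of the pullback of a vector bundle $\sE$ has the same eigenvalues as some automorphism of $\sE$. Thus $f^*$ preserves indecomposability. If $P$ is a minimal bundle under a reductive group $G$, then the bundle associated to a non-trivial irreducible representation is indecomposable and non-trivial \cite[\S3]{BO}, and so the same is true of its pullback. A reduction of $f^*P$ to a smaller reductive group would make $\sO_{X'}$ a direct summand of one such pullback.
\end{remark}

We end this section with two examples. In each of them $\sM$ is the classifying stack of a smooth group scheme over $X$, regarded as a stack over $k$.

The diagonal cannot be assumed merely separated and of finite type. Over $\mathbb C$, let $Y$ be a very general surface of bidegree $(2,3)$ in $\bP^1\times\bP^2$. Its Picard group is generated by the two hyperplane classes. Thus $Y\to X=\bP^1$ is a genus one fibration with integral fibres and no section. Its smooth locus is a non-trivial torsor under the relative $\mathrm{Pic}^0$. A general very ample curve $X'$ in $Y$ avoids the finitely many singular points of the fibres, so that the torsor becomes trivial over $X'$, although $X'\to X$ is $\pi_1$-surjective.

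Nor can smoothness be replaced by normality in Theorem~\ref{t:desc}(c). Let $X$ be the projective cone over a smooth plane quartic $C$, and let $f$ be the blow-up of the vertex, with exceptional curve $C$. For a sufficiently ample line bundle $\sL$ on $X$ we have $H^1(X,\sL)=0$ and
\[
H^1(X',f^*\sL)\simeq H^0(X,R^1f_*\sO_{X'})=H^1(C,\sO_C)\oplus H^1(C,\sO_C(1)).
\]
A non-zero element $c$ of the second summand is the class of a torsor under the additive group of $f^*\sL$ which is trivial on $C$ and does not come from $X$. The scheme $X'\times_X X'$ is the reduced union of the diagonal and $C\times C$, which meet transversally along $C$. The difference of the two pullbacks of $c$ vanishes on both components, and hence vanishes by the Mayer--Vietoris sequence.

\section{Vector bundles in positive characteristic}

\emph{In this section $k$ has characteristic $p>0$, $X$ is an integral proper $k$-scheme, and $f:X'\to X$ is finite and flat of degree $n\ge1$.}

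Put $\sA=f_*\sO_{X'}$ and $\sB=\sA/\sO_X$. Say that $f$ is \emph{split} if $\sO_X\to\sA$ has an $\sO_X$-linear retraction. This condition is necessary for $f^*$ to be injective on isomorphism classes of vector bundles. Indeed $\sA$ and $\sO_X\oplus\sB$ always have isomorphic pullbacks. If they are themselves isomorphic, then counting dimensions shows that the last arrow of
\[
0\longrightarrow\Hom(\sB,\sO_X)\longrightarrow\Hom(\sA,\sO_X)\longrightarrow k
\]
is surjective. Thus Theorem~\ref{t:inj} fails for the Frobenius morphism of a supersingular elliptic curve.

Let $V$ be the affine bundle over $X$ whose points in an $X$-scheme $S$ are the $\sO_S$-linear maps $\tau:\sA_S\to\sO_S$ with $\tau(1)=1$. Then $f$ is split if and only if $V$ has a section. Evaluation at points defines an embedding $z\mapsto\delta_z$ of $X'$ into $V$. This is the affine form of the embedding of a branched cover in a vector bundle used in \cite{Laz}.

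\begin{prop}\label{p:V}
Suppose that $f$ is split, and that every regular function on $V\times_X V$ is constant. Then \eqref{e:eq} is an equaliser diagram when $\sM$ is the stack of vector bundles, and $f^*$ preserves indecomposability.
\end{prop}

\begin{proof}
Every regular function on $V$ is constant. Since sections of $\sA$ are such functions, $X'$ is connected. Fix a section $\tau_0$ of $V$.

A homomorphism $\varphi:f^*\sE_1\to f^*\sE_2$ is the same as a homomorphism $\sE_1\to\sE_2\otimes\sA$. Contracting with the universal $\tau$ gives a homomorphism $\varphi_\tau$ between the pullbacks to $V$, which restricts to $\varphi$ on $X'$. If $\varphi$ has inverse $\varphi'$, then $\det(\varphi'_\tau\varphi_\tau)$ is a function on $V$ which is $1$ on $X'$, and hence everywhere. Thus $\varphi_{\tau_0}$ is an isomorphism from $\sE_1$ to $\sE_2$.

Similarly if $e$ is an idempotent endomorphism of $f^*\sE_1$ other than $0$ and $1$, then $e_{\tau_0}$ has the same characteristic polynomial as $e$. Its two generalised eigenspaces decompose $\sE_1$.

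Now let $\sE'$ be a vector bundle of rank $r$ over $X'$, and let $\psi:p_2^*\sE'\to p_1^*\sE'$ be an isomorphism over $X'\times_X X'$. After composing $\psi$ with the pullback of an automorphism of $\sE'$, we may suppose that it is the identity on the diagonal. Put $\sW=f_*\sE'$. The composite
\[
\sW\longrightarrow\sA\otimes\sW\xrightarrow{\ \psi\ }\sW\otimes\sA\xrightarrow{\ 1\otimes\tau\ }\sW
\]
defines an endomorphism $P_\tau$ of the pullback of $\sW$ to $V$. When $\tau=\delta_z$, it sends $w$ to $\psi(-,z)w(z)$. It is then an idempotent, and evaluation at $z$ identifies its image with $z^*\sE'$. The characteristic polynomial of $P_\tau$ has constant coefficients, and hence is $t^{r(n-1)}(t-1)^r$ everywhere.

Let $\Pi_\tau$ be the projection onto the generalised eigenspace $\sE_\tau$ of $P_\tau$ for the eigenvalue $1$. It is a polynomial in $P_\tau$ with coefficients in $k$. The $\sE_\tau$ form a vector bundle of rank $r$ over $V$, whose restriction to $X'$ is $\sE'$. For $(\sigma,\tau)$ in $V\times_X V$, the determinant of
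\[
\sE_\tau\xrightarrow{\ \Pi_\sigma\ }\sE_\sigma\xrightarrow{\ \Pi_\tau\ }\sE_\tau
\]
is a regular function which is $1$ on the diagonal, and hence everywhere. The first arrow is therefore an isomorphism. Taking $\tau=\tau_0$ and $\sigma=\delta_z$, with $z$ the universal point of $X'$, gives $f^*\sE_{\tau_0}\simeq\sE'$.
\end{proof}

\begin{thm}\label{t:p}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is normal, and $f$ is generically \'etale and $\pi_1$-surjective;
\item[(b)] $X'$ is smooth, projective and separably rationally connected, and $f$ is its relative Frobenius morphism over $k$.
\end{enumerate}
Then \eqref{e:eq} is an equaliser diagram for the stack of vector bundles if and only if $f$ is split. When this is so, $f^*$ preserves indecomposability.
\end{thm}

\begin{proof}
We have seen that the splitting is necessary. Suppose that $f$ is split. By Proposition~\ref{p:V}, it is enough to show that every regular function on the integral scheme $V\times_X V$ is constant.

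(a) Let $T$ be the normalisation of $X$ in a finite Galois extension which splits the generic fibre of $f$, and let $z_1,\dots,z_n:T\to X'$ be the resulting morphisms. Since $f$ is flat, $T\times_X X'$ is the union of their graphs. It is connected by Lemma~\ref{l:conn}. Let $H$ be the hyperplane $\sum a_i=1$ in $\bA^n$. The morphism
\[
T\times H\times H\longrightarrow V\times_X V,\qquad
(t,a,b)\longmapsto\Bigl(\sum_i a_i\delta_{z_i(t)},\ \sum_i b_i\delta_{z_i(t)}\Bigr),
\]
is dominant. Since $T$ is proper and integral, a function on $V\times_X V$ pulls back to a polynomial in $a$ and $b$ with coefficients in $k$. If the graphs of $z_i$ and $z_j$ meet above $t$, then evaluation at $t$ shows that this polynomial is invariant under translation of $a$ or $b$ along the difference of the $i$th and $j$th coordinate vectors. By connectedness, these differences span all directions in $H$. The polynomial is thus constant.

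(b) The splitting identifies $V\times_X V$ with $\Spec(\Sym(\sB\oplus\sB))$. The bundle $f^*\sB$ is isomorphic to the ideal of the diagonal in $X'\times_X X'$. The powers of this ideal filter it, with successive quotients the components of positive degree of the algebra obtained from $\Sym(\Omega^1_{X'})$ by setting the $p$th powers of $1$-forms equal to $0$.

Let $c:\bP^1\to X'$ be a very free curve, so that $c^*\Omega^1_{X'}$ is a sum of line bundles of negative degree. The pullback along $c$ of each successive quotient is a sum of monomials in these line bundles. Thus $c^*f^*\sB$ is an iterated extension of line bundles of negative degree, and for $j>0$ every section of $\Sym^j(\sB\oplus\sB)$ vanishes along $fc$. Very free curves cover a dense subset of $X'$ \cite[IV.3]{Kol}, so that every such section is $0$.
\end{proof}

In particular, a smooth projective separably rationally connected variety is Frobenius split if and only if its vector bundles are determined up to isomorphism by their Frobenius pullbacks.

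Recall that a smooth projective variety $X$ is globally $F$-regular if for every effective divisor $D$, the map $\sO_X\to F^e_*\sO_X(D)$ has a retraction for some $e$, where $F$ is the absolute Frobenius. In that case every $f$ is split. Indeed we may choose an effective $D$ and a homomorphism $\sA\to\sO_X(D)$ sending $1$ to the canonical section, and take the composite
\[
\sA\longrightarrow F^e_*\sA\longrightarrow F^e_*\sO_X(D)\longrightarrow\sO_X .
\]
Smooth projective toric varieties \cite{Smi} and flag varieties $G/P$ with $P$ reduced \cite{LRT} are globally $F$-regular. They are also rational, and hence simply connected. Theorem~\ref{t:p} therefore gives the following.

\begin{cor}
Let $X$ be a flag variety or a smooth projective toric variety, and let $f:X'\to X$ be finite, flat and generically \'etale, with $X'$ connected. Then a vector bundle over $X'$ whose two pullbacks to $X'\times_X X'$ are isomorphic is the pullback of a vector bundle over $X$, which is unique up to isomorphism. The pullback along $f$ of an indecomposable vector bundle is indecomposable.
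\end{cor}

\end{document}
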